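\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{otherth}{Theorem}
\newtheorem{otherl}[otherth]{Lemma}
\renewcommand{\theotherth}{\Alph{otherth}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Bn}{\mathbb{B}_n}
\newcommand{\E}{\mathbb{E}}
\newcommand{\inb}{\int_{\Bn}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Weak factorization from the reproducing formula]
{Weak factorization of weighted Bergman spaces\\ from the reproducing formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32A36, 47B35}
\keywords{Weak factorization, Bergman spaces, reproducing formula}

\begin{abstract}
We give a short proof of the theorem of Pau and Zhao that a weighted Bergman
space $A^q_\beta$ on the unit ball of $\C^n$, $1<q<\infty$, is the weak product
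of two weighted Bergman spaces. The factors come from the reproducing formula
and Parseval's identity. The proof uses no lattices, no atomic decomposition and
no duality.
\end{abstract}

\maketitle

\section{Introduction}

On the unit disk, a function in a Hardy space is a single product of two Hardy
functions whose exponents are related to its own as in H\"older's inequality.
This goes back to F.~Riesz, and Horowitz \cite{ho} proved the counterpart for
Bergman spaces. Gowda \cite{go} showed that both statements break down on the
unit ball $\Bn$ of $\C^n$ once $n\ge2$. There one looks for sums of products
instead.

Write $H(\Bn)$ for the holomorphic functions on $\Bn$ and $dv$ for volume
measure with total mass one. For $\al>-1$ let
$dv_\al(z)=c_\al(1-|z|^2)^\al\,dv(z)$, where $c_\al$ makes the total mass one
again. For $0<p<\infty$ the norm of $L^p(\Bn,dv_\al)$ is written
$\|\cdot\|_{p,\al}$, and $A^p_\al=H(\Bn)\cap L^p(\Bn,dv_\al)$ is the weighted
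Bergman space. If $f$ is a finite sum of products of functions from
$A^{p_1}_{\al_1}$ and $A^{p_2}_{\al_2}$, put
\[
\|f\|_\odot=\inf\Big\{\sum_{k=1}^N\|\varphi_k\|_{p_1,\al_1}\|\psi_k\|_{p_2,\al_2}
:\ N\ge1,\ f=\sum_{k=1}^N\varphi_k\psi_k\Big\}.
\]
Completing these finite sums gives the \emph{weak product}
$A^{p_1}_{\al_1}\odot A^{p_2}_{\al_2}$. Our purpose is to give a simple proof of
the main theorem of Pau and Zhao \cite{pz}.

\begin{thm}[Pau and Zhao]\label{weak}
Suppose that $1<q<\infty$, $0<p_1,p_2<\infty$ and $\beta,\al_1,\al_2>-1$ are
related by
\begin{equation}\label{rel}
\frac1{p_1}+\frac1{p_2}=\frac1q,\qquad
\frac{\al_1}{p_1}+\frac{\al_2}{p_2}=\frac\beta q.
\end{equation}
Then $A^q_\beta=A^{p_1}_{\al_1}\odot A^{p_2}_{\al_2}$, with equivalent norms.
\end{thm}

\textit{Remark.} Every $f\in A^q_\beta$ is a series of polynomials whose norms
add up to at most $2\|f\|_{q,\beta}$. Applying Theorem~\ref{weak} to each term
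gives $f=\sum_{k=1}^\infty\varphi_k\psi_k$ with
$\sum_k\|\varphi_k\|_{p_1,\al_1}\|\psi_k\|_{p_2,\al_2}\le C\|f\|_{q,\beta}$. So
the theorem also holds when the weak product is defined by such series.

\smallskip
Pau and Zhao reach Theorem~\ref{weak} by duality, after describing the bounded
Hankel forms. For that description they use Luecking's method \cite{lu} and the
atomic decomposition of Coifman and Rochberg \cite{cr}. The simplest earlier
proof that we know is the direct one of Chen and Liu
\cite[Proposition~4.2]{cl}, which covers holomorphic tent spaces as well. They
expand $f$ into atoms, split each atom and each coefficient in two, and average
over signs. Li and Wang \cite[Theorem~3.8]{lw} argue in the same way on the
polydisk; see also \cite{lz} for Bergman--Orlicz spaces on the disk. In this
approach most of the work lies in the atomic decomposition. One must construct
lattices in the Bergman metric, bound sums of atoms, estimate the error made in
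discretizing the reproducing formula, and remove that error with a Neumann
series (see \cite[Chapter~2]{zhu} or \cite[Section~3]{cl}).

We show that all four steps can be omitted. Without any discretization, the
reproducing formula already expresses $f$ as a \emph{single} product of two
functions with values in a Hilbert space. Let $A^p_\al(\ell^2)$ be the space of
sequences $g=(g_m)_{m\ge1}$ in $H(\Bn)$ for which
\[
\|g\|_{p,\al}:=\Big\|\Big(\sum_m|g_m|^2\Big)^{1/2}\Big\|_{p,\al}<\infty .
\]

\begin{thm}\label{strong}
Let the parameters be as in Theorem~\ref{weak}. For every $f\in A^q_\beta$ there
are $g\in A^{p_1}_{\al_1}(\ell^2)$ and $h\in A^{p_2}_{\al_2}(\ell^2)$ such that
\[
f(z)=\sum_{m=1}^\infty g_m(z)h_m(z)\quad(z\in\Bn),\qquad
\|g\|_{p_1,\al_1}\|h\|_{p_2,\al_2}\le C\|f\|_{q,\beta},
\]
with $C$ independent of $f$.
\end{thm}

Theorem~\ref{weak} follows from this by averaging over signs. That device is the
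one used in \cite{cl,lw}, and its combination with a square function is the
classical argument of Marcinkiewicz and Zygmund \cite{mz}. Two ingredients of the
proof of Theorem~\ref{strong} are also familiar. Splitting a kernel into two
factors is the usual way to treat $q=1$ (see \cite{cr,crw}), and the estimate
\eqref{key} below is the usual way to embed one Bergman space in another (compare
\cite[Lemma~2.15]{zhu}). Our contribution is the observation that these two,
joined by Parseval's identity, replace the atomic decomposition.

Section~\ref{pre} lists the textbook facts that we use. Section~\ref{vec} reduces
Theorem~\ref{weak} to Theorem~\ref{strong}, which is proved in
Section~\ref{pf}. Section~\ref{fur} recovers the description of the bounded
Hankel forms.

From now on $q,\beta,p_1,p_2,\al_1,\al_2$ are as in Theorem~\ref{weak}; note that
$p_1,p_2>q>1$. We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $n$
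and on the exponents involved, and $X\asymp Y$ if also $Y\lesssim X$.

\section{Preliminaries}\label{pre}

Polynomials are dense in $A^p_\al$. The dilations $F_\rho(z)=F(\rho z)$,
$0<\rho<1$, satisfy $\|F_\rho\|_{p,\al}\le\|F\|_{p,\al}$ for $F\in A^p_\al$,
because integral means increase with the radius. To state the other facts, put
\[
d\tau(w)=\frac{dv(w)}{(1-|w|^2)^{n+1}},\qquad
K_s(z,w)=\left(\frac{1-|w|^2}{1-\langle z,w\rangle}\right)^{s},
\]
where $\langle z,w\rangle=\sum_j z_j\overline{w_j}$ and powers are principal.

The first is the pointwise estimate for Bergman functions
\cite[Theorem~2.1]{zhu}. It is the sub-mean value inequality for $|F|^r$ at the
origin, moved to $w$ by an automorphism.

\begin{otherl}\label{point}
If $r>0$, $t>n$ and $F\in H(\Bn)$, then
\[
\sup_{w\in\Bn}|F(w)|^r(1-|w|^2)^t\le c_{t-n-1}\inb|F(w)|^r(1-|w|^2)^t\,d\tau(w).
\]
\end{otherl}

The second is the reproducing formula \cite[Theorem~2.2]{zhu}.

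\begin{otherl}\label{repr}
If $t>n$ and $f\in A^1_{t-n-1}$, then
\[
f(z)=c_{t-n-1}\inb f(w)K_t(z,w)\,d\tau(w),\qquad z\in\Bn .
\]
\end{otherl}

The third is the standard application of Schur's test by which Forelli and Rudin
\cite{fr} proved that Bergman projections are bounded. For the weighted form see
\cite[Theorem~2.10]{zhu}.

\begin{otherth}\label{FR}
Let $1\le p<\infty$, $\al>-1$ and $s>n+(1+\al)/p$. For $u\in L^p(\Bn,dv_\al)$ set
\[
J_su(z)=\inb|u(w)K_s(z,w)|\,d\tau(w).
\]
Then $\|J_su\|_{p,\al}\lesssim\|u\|_{p,\al}$.
\end{otherth}

Finally, let $\E$ denote the average over all $\ep\in\{-1,1\}^N$. We need the
upper half of Khinchine's inequality: for $0<p<\infty$ and $a_1,\dots,a_N\in\C$,
\begin{equation}\label{kh}
\E\Big|\sum_{m=1}^N\ep_ma_m\Big|^p\lesssim\Big(\sum_{m=1}^N|a_m|^2\Big)^{p/2}.
\end{equation}
By H\"older's inequality it suffices to check this for even integers $p$. When
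the power is expanded, only terms whose $p$ indices can be matched in equal pairs
survive the average, and each matching contributes at most the right-hand side.

\section{Weak factorizations and vector-valued products}\label{vec}

H\"older's inequality and \eqref{rel} give
\begin{equation}\label{holder}
\|\varphi\psi\|_{q,\beta}\lesssim\|\varphi\|_{p_1,\al_1}\|\psi\|_{p_2,\al_2}
\end{equation}
for measurable $\varphi$ and $\psi$. Hence $\|f\|_{q,\beta}\lesssim\|f\|_\odot$
for every finite sum of products $f$. For the opposite estimate we use the
following.

\begin{prop}\label{aver}
Let $g\in A^{p_1}_{\al_1}(\ell^2)$ and $h\in A^{p_2}_{\al_2}(\ell^2)$. If
$f=\sum_mg_mh_m$ is a polynomial, then
$\|f\|_\odot\lesssim\|g\|_{p_1,\al_1}\|h\|_{p_2,\al_2}$.
\end{prop}

\begin{proof}
Let $S_N=\sum_{m\le N}g_mh_m$, $g^\ep=\sum_{m\le N}\ep_mg_m$ and
$h^\ep=\sum_{m\le N}\ep_mh_m$. Then $S_N=\E(g^\ep h^\ep)$, which is a sum of
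$2^N$ products. Since $1/p_1+1/p_2\le1$, H\"older's inequality for $\E$ gives
\[
\|S_N\|_\odot
\le\big(\E\|g^\ep\|_{p_1,\al_1}^{p_1}\big)^{1/p_1}
   \big(\E\|h^\ep\|_{p_2,\al_2}^{p_2}\big)^{1/p_2}
\lesssim\|g\|_{p_1,\al_1}\|h\|_{p_2,\al_2},
\]
where the last step is \eqref{kh}, applied at each point of $\Bn$ and integrated.

It remains to let $N\to\infty$. The $|S_N|$ are dominated by
$(\sum|g_m|^2)^{1/2}(\sum|h_m|^2)^{1/2}$, which is in $L^q(\Bn,dv_\beta)$ by
\eqref{holder}. So $S_N\to f$ in $A^q_\beta$, and therefore uniformly on compact
sets. Dilations do not increase $\|\cdot\|_\odot$, and writing $F=F\cdot1$ shows
that $\|F\|_\odot\le\|F\|_\infty$ for bounded holomorphic $F$. Thus
\[
\|f\|_\odot\le\|S_N\|_\odot+\|f_\rho-(S_N)_\rho\|_\infty+\|f-f_\rho\|_\infty .
\]
Let $N\to\infty$ and then $\rho\to1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{weak}}]
Theorem~\ref{strong}, Proposition~\ref{aver} and \eqref{holder} show that
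$\|f\|_\odot\asymp\|f\|_{q,\beta}$ for all polynomials $f$. Polynomials are dense
in $A^q_\beta$. They are also dense in the weak product, as one sees by
approximating each factor in a finite sum. The two spaces are therefore
completions of the polynomials under equivalent norms.
\end{proof}

\section{Proof of Theorem~\ref{strong}}\label{pf}

We first factor $f\in A^q_\beta$ without regard to holomorphy. Since
$q/p_1+q/p_2=1$ and $(\beta-\al_1)/p_1+(\beta-\al_2)/p_2=0$, we can write
$f=u_1u_2$ with $u_1,u_2$ measurable and
\[
|u_j(w)|=|f(w)|^{q/p_j}(1-|w|^2)^{(\beta-\al_j)/p_j},\qquad j=1,2.
\]
Then $\|u_j\|_{p_j,\al_j}\asymp\|f\|_{q,\beta}^{q/p_j}$. Set
\[
s=n+1+\max\{\al_1,\al_2,\beta\},\qquad \Phi_j(z,w)=u_j(w)K_s(z,w).
\]
As $p_j>1$, we have $s>n+(1+\al_j)/p_j$. As $2s-n-1\ge\beta$, we have
$f\in A^1_{2s-n-1}$, and Lemma~\ref{repr} reads
\begin{equation}\label{split}
f(z)=c\inb\Phi_1(z,w)\,\Phi_2(z,w)\,d\tau(w),\qquad c=c_{2s-n-1}.
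\end{equation}

Next we estimate the two factors in $L^2(d\tau)$. Fix $z$ and $j$. Although $u_j$
need not be holomorphic, we have $|\Phi_j(z,w)|=|F(w)|^r(1-|w|^2)^t$, where
\[
r=\frac q{p_j},\qquad
t=s+\frac{\beta-\al_j}{p_j}>n+\frac{1+\beta}{p_j}>n,\qquad
F(w)=\frac{f(w)}{(1-\langle w,z\rangle)^{s/r}},
\]
and $F$ is holomorphic. Lemma~\ref{point} therefore gives
$\sup_w|\Phi_j(z,w)|\lesssim J_su_j(z)$, with a constant independent of $z$.
Consequently
\begin{equation}\label{key}
\inb|\Phi_j(z,w)|^2\,d\tau(w)
\le\sup_{w}|\Phi_j(z,w)|\cdot J_su_j(z)\lesssim\big(J_su_j(z)\big)^2.
\end{equation}
The right-hand side is finite for every $z$, because $u_j\in L^1(\Bn,dv_{\al_j})$
and $s-n-1\ge\al_j$.

Now take any orthonormal basis $(e_m)$ of $L^2(d\tau)$ consisting of real
functions, and define
\[
g_m(z)=c\inb\Phi_1(z,w)\,e_m(w)\,d\tau(w),\qquad
h_m(z)=\inb\Phi_2(z,w)\,e_m(w)\,d\tau(w).
\]
These functions are holomorphic, since
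$\Phi_j(z,w)=(1-\langle z,w\rangle)^{-s}\,\Phi_j(0,w)$ and
$\Phi_j(0,\cdot)\,e_m\in L^1(d\tau)$ by \eqref{key}. By Parseval's identity,
\eqref{split} and \eqref{key} become
\[
f=\sum_mg_mh_m,\qquad
\Big(\sum_m|g_m|^2\Big)^{1/2}\lesssim J_su_1,\qquad
\Big(\sum_m|h_m|^2\Big)^{1/2}\lesssim J_su_2
\]
at every point of $\Bn$. Theorem~\ref{FR} now yields
\[
\|g\|_{p_1,\al_1}\|h\|_{p_2,\al_2}
\lesssim\|u_1\|_{p_1,\al_1}\|u_2\|_{p_2,\al_2}\asymp\|f\|_{q,\beta}.
\]
This proves Theorem~\ref{strong}, and with it Theorem~\ref{weak}. \qed

\section{Further results}\label{fur}

\subsection{The endpoint $q=1$}
The proofs above used only that $q\ge1$ and that $p_1,p_2$ are finite, which
forces $p_1,p_2>1$. So they also give Theorems~\ref{weak} and~\ref{strong} in the
classical case $q=1$.

\subsection{Hankel forms}
The result from which Pau and Zhao derive the factorization,
\cite[Theorem~2]{pz}, now follows from it. The deduction is the standard one
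(compare the proof of \cite[Theorem~1.3]{cl}). Write
$\langle f,b\rangle_\al=\inb f\,\overline b\,dv_\al$.

\begin{cor}
Let $1+\al>(1+\beta)/q$, and define $q'$ and $\beta'$ by $1/q+1/q'=1$ and
$\beta/q+\beta'/q'=\al$. For $b\in A^1_\al$ let $M(b)\in[0,\infty]$ be the best
constant in the inequality
\[
|\langle\varphi\psi,b\rangle_\al|\le M(b)\,\|\varphi\|_{p_1,\al_1}\|\psi\|_{p_2,\al_2}
\]
for polynomials $\varphi$ and $\psi$. Then $M(b)$ is finite exactly when
$b\in A^{q'}_{\beta'}$, and $M(b)\asymp\|b\|_{q',\beta'}$.
\end{cor}

\begin{proof}
The hypothesis on $\al$ says that $\beta'>-1$. H\"older's inequality and
\eqref{holder} give $M(b)\lesssim\|b\|_{q',\beta'}$.

Suppose that $M(b)<\infty$, and let $f=\sum_{k\le N}\varphi_k\psi_k$ be any
representation of a polynomial $f$. The dilations of $\varphi_k$ and $\psi_k$ are
uniform limits of polynomials, so
\[
|\langle f_\rho,b\rangle_\al|\le M(b)\sum_{k\le N}\|\varphi_k\|_{p_1,\al_1}\|\psi_k\|_{p_2,\al_2}.
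\]
Letting $\rho\to1$ and using Theorem~\ref{weak}, we get
$|\langle f,b\rangle_\al|\lesssim M(b)\|f\|_{q,\beta}$. Under the pairing
$\langle\cdot,\cdot\rangle_\al$, the dual of $A^q_\beta$ is $A^{q'}_{\beta'}$,
with equivalent norms \cite[Theorem~2.12]{zhu}. Hence there is
$b_0\in A^{q'}_{\beta'}$ with $\|b_0\|_{q',\beta'}\lesssim M(b)$ and
$\langle f,b-b_0\rangle_\al=0$ for all polynomials $f$. Taking monomials for $f$
shows that $b=b_0$.
\end{proof}

\end{document}
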